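\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\TeV{\text{ TeV}}
\def\GeV{\text{ GeV}}
\def\cP{\mathcal{P}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Simultaneously Compressed and Split Spectra\\[0.2cm] in Minimal SUSY SO(10)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A large SO(10) D-term has been proposed as a source of either light sleptons or light third generation squarks. We show that one spectrum can contain both, together with light higgsinos. For $5\lesssim\tan\beta\lesssim10$ and any gaugino masses, the right-handed stop, the left-handed stau and the higgsinos can be given prescribed masses while the D-term is taken arbitrarily large. The left-handed selectron is separated from the stau only by a term of order $y_\tau^2$, which our solution minimizes. The derivation is analytic and exact in the three Yukawa couplings at one loop, and the solution survives the two-loop gauge and top corrections for $\tan\beta\lesssim7$. We also show that five of the ten sfermion multiplets cannot be kept light at one loop, and that the heavier stop mass bounds the D-term. A previously proposed spectrum with two light stops therefore has no electroweak vacuum.
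\end{abstract}

\section{Introduction}

The absence of superpartners at the LHC favours supersymmetric (SUSY) spectra in which most scalars are heavy. Which of them may stay behind is a sharp question in a Grand Unified Theory (GUT), where all scalar masses descend from a few parameters. In SO(10), one of these parameters is the D-term $m_D^2$ generated when the rank of the gauge group is reduced \cite{Dterm}.

Deppisch, Desai and Gonzalo \cite{DDG} studied large D-terms with approximate solutions of the renormalization group equations (RGEs) and proposed two separate scenarios. One is split, with $m_D^2>0$, light sleptons, and very heavy stops and higgsinos. The other is compressed, with $m_D^2<0$ and two light stops.

Several related results are known. A positive D-term lowers the left-handed sleptons and right-handed down squarks \cite{Pheno}, and it helps electroweak symmetry breaking in Yukawa unified models with a light third generation \cite{IMH}. A negative one lowers the pseudoscalar Higgs mass \cite{Ramage}. Numerical studies have addressed vacuum stability \cite{DS}, non-universal gauginos \cite{MM} and, recently, the mini-split region with universal soft terms \cite{CF}. Tachyonic stops in split spectra were discussed in \cite{Ibarra}. The closest precursor of our construction is the double focus point of Delgado, Quiros and Wagner \cite{DQW}, which extends \cite{FP} by keeping the right-handed stop light as well as the higgsinos. It does not keep the sleptons light.

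In this work we treat the model of \cite{DDG} without approximating the one-loop Yukawa evolution. Our main result is that the D-term allows a triple focus point, at which the stop, the left-handed stau and the higgsinos are light together. We also show what cannot be improved. The second stop cannot be kept light, and selectrons below the staus always require heavy stops and higgsinos. The main tool is a set of two-sided bounds on the Yukawa contributions. We obtain them from integral equations of the type introduced in \cite{KM}.

Section~\ref{sec:model} defines the model and gives the solution of the RGEs. Section~\ref{sec:constraints} states the constraints that we impose. The spectra are derived in section~\ref{sec:analysis}, and we conclude in section~\ref{sec:conclusions}. The Yukawa bounds and the two-loop corrections are derived in the Appendix.

\section{SUSY SO(10)}
\label{sec:model}

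\subsection{Scalar D-Terms}

As in \cite{DDG}, SO(10) breaks in one step to the minimal supersymmetric Standard Model. We do not impose Yukawa unification, and we neglect the right-handed neutrinos and the Yukawa couplings of the first two generations. Writing $D\equiv m_D^2$, the soft masses at $M_\text{GUT}$ are
\begin{equation}
m_Q^2=m_u^2=m_e^2=m_{16}^2+D,\qquad m_L^2=m_d^2=m_{16}^2-3D,\qquad m_{H_{u,d}}^2=m_{10}^2\mp2D .
\label{bc}
\end{equation}
The trilinear coupling $A_0$ is universal, the gaugino masses $M_{1,2,3}$ are arbitrary, and all parameters are real. The D-term cancels in the sum of the three soft masses at each Yukawa vertex. This sum is
\begin{equation}
\Sigma=2m_{16}^2+m_{10}^2 ,
\end{equation}
and we use it in place of $m_{10}^2$.

\subsection{Renormalization Group Evolution}

Let $\ell=1/16\pi^2$ and $s=\ell\ln(M_\text{GUT}^2/Q^2)$, and let $g$ be the unified gauge coupling. The one-loop RGEs in Appendix~\ref{app:one} give the familiar first generation masses \cite{MMP}
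\begin{align}
m_{Q_1}^2&=m_{16}^2+(1+\tfrac16\kappa)D+G_3+G_2+\tfrac1{36}G_1,\notag\\
m_{u_1}^2&=m_{16}^2+(1-\tfrac23\kappa)D+G_3+\tfrac49G_1,\notag\\
m_{e_1}^2&=m_{16}^2+(1+\kappa)D+G_1,\label{first}\\
m_{d_1}^2&=m_{16}^2-(3-\tfrac13\kappa)D+G_3+\tfrac19G_1,\notag\\
m_{L_1}^2&=m_{16}^2-(3+\tfrac12\kappa)D+G_2+\tfrac14G_1.\notag
\end{align}
Here $\kappa=\frac4{11}(1-g_1^2/g^2)$ and $G_a=(\frac2{11},\frac32,-\frac89)_aM_a^2(1-g_a^4/g^4)$. The second generation is degenerate with the first. The remaining masses are
\begin{gather}
m_{Q_3}^2=m_{Q_1}^2-\Delta_t-\Delta_b,\qquad m_{u_3}^2=m_{u_1}^2-2\Delta_t,\qquad m_{d_3}^2=m_{d_1}^2-2\Delta_b,\notag\\
m_{L_3}^2=m_{L_1}^2-\Delta_\tau,\qquad m_{e_3}^2=m_{e_1}^2-2\Delta_\tau,\notag\\
m_{H_u}^2=\Sigma-2m_{16}^2-(2-\tfrac12\kappa)D-3\Delta_t+G_2+\tfrac14G_1,\label{third}\\
m_P^2\equiv m_{H_d}^2-m_{H_u}^2=(4-\kappa)D+3\Delta_t-3\Delta_b-\Delta_\tau .\notag
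\end{gather}
For numerical values we take $Q=1\TeV$, $\ln(M_\text{GUT}/Q)=30.6$ and $4\pi/g^2=25.5$. Then $4\pi/g_a^2=(57.64,\,30.37,\,10.89)$ and $\kappa=0.2028$.

The Yukawa contributions have the exact form
\begin{equation}
\Delta_k=f_k\Sigma+h_kA_0^2+\mathcal O(A_0M_a,\,M_aM_b),\qquad k=t,b,\tau .
\label{Delta}
\end{equation}
We will only need bounds on $f_k$ and $r_k\equiv h_k/f_k$. These are expressed through
\begin{equation}
\rho_k=1-\exp\Big(-N_k\int_0^sy_k^2\,ds'\Big),\qquad (N_t,N_b,N_\tau)=(6,6,4).
\end{equation}
In Appendix~\ref{app:one} we prove that, for any Yukawa couplings,
\begin{equation}
\lambda_k\rho_k\le N_kf_k\le\rho_k,\qquad
(\lambda_t,\lambda_b,\lambda_\tau)=\Big(1-\frac{\rho_b}6,\;1-\frac{\rho_t}6-\frac{\rho_\tau}4,\;1-\frac{\rho_b}2\Big).
\label{fbound}
\end{equation}
We consider two ranges of non-zero couplings, the second contained in the first:
\begin{align}
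\text{I}:&\quad 0.6\le\rho_t\le0.9,\quad\rho_b\le0.3,\quad\rho_\tau\le0.2,\notag\\
\text{II}:&\quad 0.62\le\rho_t\le0.68,\quad\rho_b\le0.02,\quad\tfrac12\rho_b\le\rho_\tau\le0.012,\quad\tan\beta\ge5 .
\label{ranges}
\end{align}
They correspond roughly to $2\lesssim\tan\beta\lesssim35$ and $5\lesssim\tan\beta\lesssim10$. This translation is only for orientation, and the derivations use \eqref{ranges} itself. Equation~\eqref{fbound} and its counterpart \eqref{rbound} for $r_k$ give
\begin{align}
\text{I}:&\quad f_t\ge0.095,\quad f_b,f_\tau\le0.05,\quad 0<r_t\le0.43,\quad 0.45\le r_b,r_\tau\le1,\label{numI}\\
\text{II}:&\quad 0.1029\le f_t\le0.1134,\quad 0.0356\le h_t\le0.0394,\quad\lambda_\tau r_\tau\ge0.958 .\label{numII}
\end{align}

\section{Constraints on the Spectrum}
\label{sec:constraints}

For $\tan\beta>1$, the tree level conditions for electroweak symmetry breaking are
\begin{equation}
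\mu^2=-m_{H_u}^2+\epsilon\,m_P^2-\tfrac12M_Z^2,\qquad
m_A^2=\frac{m_P^2}{|\cos2\beta|}-M_Z^2,\qquad \epsilon=\frac1{\tan^2\beta-1}.
\label{ewsb}
\end{equation}
Both $\mu^2$ and $m_A^2$ must be positive, and no sfermion may be tachyonic.

To give ``light'' a precise meaning, we scale $(m_{16}^2,D,\Sigma,A_0^2)\neq0$ by a common large factor at fixed $M_a$ and $M_Z$. We call this the \emph{split limit}. At leading order, $\mu^2$, $m_P^2$ and the ten squared sfermion masses are linear forms in these four parameters. A direction is \emph{allowed} if all twelve forms are non-negative. A state is \emph{light} if its form vanishes.

For our main solution we will also verify the standard criteria against charge and colour breaking along D-flat directions \cite{CCB},
\begin{equation}
A_k^2<3\Sigma_k,\qquad m_{H_u}^2+m_{L_{1,3}}^2>0,
\label{ccb}
\end{equation}
at every scale between $Q$ and $M_\text{GUT}$. Here $\Sigma_k$ is the running sum of soft masses at the vertex $k$. We have dropped a positive term $3\mu^2$ from the first criterion, which makes it stronger.

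The masses of the light states and of the gauginos will be free parameters, so they can be placed above the direct search limits. As in \cite{DDG}, we do not fit the light Higgs mass or the relic density.

\section{Analysis}
\label{sec:analysis}

We first determine what is possible for each generation separately, and then construct the combined spectrum. The running is at one loop unless stated otherwise.

\subsection{Light Third Generation}
\label{sec:third}

Eliminating $m_{16}^2$, $\Delta_t$ and $\Delta_b$ from \eqref{first} and \eqref{third} gives
\begin{align}
(4+\tfrac23\kappa)D&=2m_{Q_3}^2-m_{u_3}^2-m_{d_3}^2-2G_2+\tfrac12G_1,\label{sr1}\\
(4-\tfrac72\kappa)D&=m_P^2+\Delta_\tau+3m_{u_3}^2-3m_{Q_3}^2+3G_2-\tfrac54G_1 .\label{sr2}
\end{align}
These sum rules hold for all parameter values and are combinations of known RG invariants \cite{RGI}. Suppose that $m_{u_3}^2$, $m_{d_3}^2$, $m_P^2$ and $\Delta_\tau$ are non-negative. Suppose also that $5G_1\le12G_2$, which is true for universal gauginos. Then
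\begin{equation}
-0.92\,m_{Q_3}^2\le m_D^2\le0.49\,m_{Q_3}^2 .
\label{Dbound}
\end{equation}
Since $m_{Q_3}\le m_{\tilde t_2}$, two light stops are incompatible with a large D-term of either sign.

This affects the compressed benchmark of \cite{DDG}. It has $D=-(1.83\TeV)^2$, universal gauginos, a light stau, $m_{\tilde t_1}\gtrsim250\GeV$ and $m_{\tilde t_1}m_{\tilde t_2}\approx5m_t^2$. In particular $m_{Q_3}^2-m_{u_3}^2<1\TeV^2$, and \eqref{sr2} yields
\begin{equation}
m_P^2<-8\TeV^2-\Delta_\tau .
\end{equation}
A positive $m_A^2$ would need $\Delta_\tau<-8\TeV^2$, which puts both stau soft masses above $2.8\TeV$ and contradicts the light stau. The pseudoscalar of this benchmark is therefore tachyonic. The deficit is far larger than the two-loop terms, which are a few percent of the squared input masses.

Now consider the split limit in range I, with arbitrary $A_0$. Define $\theta=\Sigma+r_tA_0^2$. Because $r_t<r_b,r_\tau$,
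\begin{equation}
\Delta_t=f_t\theta,\qquad\Delta_b\ge f_b\theta,\qquad\Delta_\tau\ge f_\tau\theta,\qquad
m_P^2=(4-\kappa)D+\phi\,\theta-\phi'A_0^2 .
\label{theta}
\end{equation}
Both $\phi=3f_t-3f_b-f_\tau$ and $\phi'=3f_b(r_b-r_t)+f_\tau(r_\tau-r_t)$ are positive by \eqref{numI}. It follows that \emph{none of $Q_1$, $u_1$, $d_1$, $e_1$ and $Q_3$ is light in any allowed direction.} There are three cases.
\begin{itemize}
\item If $D>0$, the first four are heavier than $L_1$ by \eqref{first}, and $m_{Q_3}^2>0$ by \eqref{sr1}.
\item If $D\le0$ and $\theta>0$, all $\Delta_k$ are positive. Every first generation multiplet is then heavier than its third generation partner, and $m_{Q_3}^2>m_{u_3}^2$ by \eqref{sr2}.
\item If $D\le0$ and $\theta\le0$, then $m_P^2\ge0$ forces $D=\theta=A_0=0$. All sfermions have the same non-zero mass.
\end{itemize}

\subsection{Light First Generation}
\label{sec:first}

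We stay in the split limit and in range I. The only first generation candidate is $L_1$, and by the cases above it needs $D>0$. If $m_{L_1}^2=0$, then $m_{L_3}^2\ge0$ requires $\Delta_\tau\le0$. By \eqref{theta} this gives $\Sigma\le\theta\le0$. From \eqref{first} and \eqref{third},
\begin{equation}
-m_{H_u}^2=2m_{L_1}^2+(8+\tfrac12\kappa)D+(3f_t\theta-\Sigma),
\label{Hu}
\end{equation}
and the last bracket is non-negative because $3f_t<1$. Hence \emph{a light first generation implies}
\begin{equation}
\mu^2\ge-m_{H_u}^2\ge(8+\tfrac12\kappa)D,\qquad m_{u_3}^2\ge(4-\tfrac16\kappa)D .
\label{nogo}
\end{equation}
Equality for $m_{H_u}^2$ and $m_{u_3}^2$ holds at $\Sigma=A_0=0$. The split scenario of \cite{DDG} lies on this branch, and its D-term $D=(4.87\TeV)^2$ gives $|\mu|\gtrsim14\TeV$. No choice of $m_{10}^2$ and $A_0$ on this branch gives a light stop or light higgsinos, or satisfies the second criterion in \eqref{ccb}.

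For $A_0=0$ we can list all the possibilities. If $\Sigma\le0$ and $D>0$, the lightest sfermion is $L_1$, joined by $L_3$ at $\Sigma=0$, and $\mu^2>0$ by \eqref{Hu}. If $\Sigma>0$, then $m_P^2\ge0$ means $z\equiv D/\Sigma\ge z_0\equiv-\phi/(4-\kappa)$. The first generation is then heavy. So is $e_3$, because $\phi<3f_t$ implies
\begin{equation}
(m_{e_3}^2-m_{u_3}^2)/\Sigma=\tfrac53\kappa z+2f_t-2f_\tau\ge1.7f_t-2f_\tau>0 .
\end{equation}
The four remaining forms are $m_{16}^2+(p_iz-q_i)\Sigma$, with
\begin{equation}
\begin{array}{c|cccc}
 & m_{L_3}^2 & m_{d_3}^2 & m_{u_3}^2 & \mu^2/2\\ \hline
p_i & -3-\frac12\kappa & -3+\frac13\kappa & 1-\frac23\kappa & (1-\frac14\kappa)(1+2\epsilon)\\[2pt]
q_i & f_\tau & 2f_b & 2f_t & \frac12(1-3f_t-\epsilon\phi)
\end{array}
\end{equation}
The slopes $p_i$ increase from left to right, and lowering $m_{16}^2$ makes the smallest form vanish first. With $z_{ij}=(q_j-q_i)/(p_j-p_i)$, state $i$ can therefore be made light if and only if
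\begin{equation}
\max\big(z_0,\max_{j>i}z_{ij}\big)\le z\le\min_{j<i}z_{ij}.
\label{list}
\end{equation}
The second Higgs doublet is light at $z=z_0$. For generic couplings, at most two states are light together. A third one requires $A_0\ne0$.

\subsection{Light Stop, Sleptons and Higgsinos}
\label{sec:both}

We now allow the selectron to lie slightly above the stau, which evades \eqref{nogo}. This leads to our main result.

\medskip\noindent
\emph{Let the couplings lie in range II. Choose any gaugino masses and any positive values of $m_{u_3}^2$, $m_{L_3}^2$ and $\mu^2$. For every sufficiently large $D$ there are real $m_{16}^2$, $m_{10}^2$ and $A_0$ which reproduce these values. All other squared sfermion masses, and $m_A^2$, are positive and grow in proportion to $D$. All squared soft masses are positive at $M_\text{GUT}$, and the criteria \eqref{ccb} hold. At leading order in $D$,}
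\begin{equation}
0<m_{L_1}^2-m_{L_3}^2\le7.9\,\rho_\tau D ,
\label{selectron}
\end{equation}
\emph{and no allowed direction with $D>0$ and light $u_3$ and $L_3$ has a smaller $m_{L_1}^2/D$.}

\paragraph{Existence}
We start in the split limit and set $D=1$. By \eqref{first}--\eqref{Delta} and \eqref{ewsb}, the conditions $m_{L_3}^2=m_{u_3}^2=0$ give
\begin{gather}
m_{16}^2=3+\tfrac12\kappa+\Delta_\tau,\qquad
\Delta_t=2-\tfrac1{12}\kappa+\tfrac12\Delta_\tau,\qquad
m_P^2=10-\tfrac54\kappa+\tfrac12\Delta_\tau-3\Delta_b,\notag\\
\Sigma=14+\tfrac14\kappa+\tfrac72\Delta_\tau+\epsilon\,m_P^2-\mu^2,\qquad
A_0^2=(\Delta_t-f_t\Sigma)/h_t .
\label{solution}
\end{gather}
Put $\mu=0$ and take a trial pair $(\Delta_b,\Delta_\tau)$ in the rectangle $[0,0.11]\times[0,0.10]$. Using \eqref{numII} and $\epsilon\le1/24$, we find in turn
\begin{gather}
m_{16}^2\le3.202,\qquad1.983\le\Delta_t\le2.034,\qquad9.41\le m_P^2\le9.80,\notag\\
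14.05\le\Sigma\le14.81,\qquad0.30\le\Delta_t-f_t\Sigma\le0.59,\qquad7.6\le A_0^2\le16.6 .
\label{box}
\end{gather}
Recomputing $\Delta_b$ and $\Delta_\tau$ from \eqref{Delta}, with $\Sigma+A_0^2<31.5$, gives
\begin{equation}
0<\Delta_b\le31.5\,\frac{\rho_b}6<0.11,\qquad0<\Delta_\tau\le31.5\,\frac{\rho_\tau}4<0.10 .
\label{image}
\end{equation}
This defines an affine map of the rectangle into its interior, so it has a fixed point. The fixed point is unique, since a line of fixed points would meet the boundary. The three linear equations for $(m_{16}^2,\Sigma,A_0^2)$ are thus non-singular, and their solution obeys \eqref{box}. Equation~\eqref{selectron} follows from \eqref{image}.

\paragraph{The other sfermions}
By \eqref{fbound}, \eqref{numII} and $\rho_\tau\ge\rho_b/2$,
\begin{equation}
2\Delta_b-\Delta_\tau\le(\Sigma+A_0^2)\Big(\frac{\rho_b}3-0.958\,\frac{\rho_\tau}4\Big)\le6.73\,\rho_b .
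\label{sbottom}
\end{equation}
The remaining masses are therefore positive:
\begin{align}
m_{d_1}^2>m_{d_3}^2&=\tfrac56\kappa+\Delta_\tau-2\Delta_b>0.03, &
m_{Q_3}^2&=2+\tfrac34\kappa+\tfrac12\Delta_\tau-\Delta_b>2,\notag\\
m_{e_1}^2>m_{Q_1}^2>m_{u_1}^2&=4-\tfrac16\kappa+\Delta_\tau>3.9, &
m_{e_3}^2&=4+\tfrac32\kappa-\Delta_\tau>4.2 .
\label{spectrum}
\end{align}
At $M_\text{GUT}$, the smallest sfermion and Higgs masses are $m_L^2=\frac12\kappa+\Delta_\tau>0$ and $m_{H_u}^2=\Sigma-2m_{16}^2-2>5$.

\paragraph{Charge and colour breaking}
At an intermediate scale $s'$ put $v=6f_t(s')\le0.68$. Appendix~\ref{app:one} gives $6h_t(s')\le v(1-v)$ and $A_t=A_0(1-v-f_b(s'))$, so that $A_t^2\le(1-v)^2A_0^2$. The upper bounds \eqref{image} also hold at $s'$, since the $\rho_k$ increase with $s$. Using $\Sigma_t=\Sigma-6\Delta_t-\Delta_b$, we obtain
\begin{equation}
3\Sigma_t-A_t^2\ge(1-v)\big[3\Sigma-(1+2v)A_0^2\big]-0.33>0.6 .
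\end{equation}
In particular $\Sigma_t>0$, so $\Delta_t(s')$ is increasing. It follows that $\Sigma_b,\Sigma_\tau>11$, whereas $A_b^2,A_\tau^2\le A_0^2\le16.6$. This proves the first criterion and shows that $\Delta_\tau(s')$ is increasing as well. In the sum $m_{H_u}^2+m_{L_3}^2$ the $\kappa$ terms cancel, and only $-3\Delta_t-\Delta_\tau$ runs. The sum thus decreases monotonically to its final value $\epsilon\,m_P^2>0$. As $m_{L_1}^2\ge m_{L_3}^2$, the second criterion holds too.

\paragraph{Finite masses}
Restore the gaugino masses, $M_Z$ and the three prescribed masses, and divide the three conditions by $D$. They become polynomial equations in $m_{16}^2/D$, $\Sigma/D$, $A_0/\sqrt D$ and $1/\sqrt D$. At $1/\sqrt D=0$ their Jacobian in the first three variables is non-zero, because the linear system is non-singular and $A_0\ne0$. The implicit function theorem gives a solution for all large $D$, and the strict inequalities above persist.

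\paragraph{Optimality}
In the split limit with $D=1$, the conditions $m_{L_3}^2=m_{u_3}^2=0$ alone define a line. Along it $d\Sigma=-r\,dA_0^2$, where $r=(2h_t-h_\tau)/(2f_t-f_\tau)$ satisfies $0.3<r<r_t$. From \eqref{Delta} and \eqref{solution},
\begin{equation}
\frac{d\Delta_\tau}{dA_0^2}=f_\tau(r_\tau-r)>0,\qquad\frac{d\mu^2}{dA_0^2}\ge r-3\epsilon f_b>0 .
\end{equation}
Hence $m_{L_1}^2=\Delta_\tau$ increases with $\mu^2$ and is smallest at $\mu=0$. This completes the derivation.

\paragraph{Shape of the spectrum}
Dropping the small quantities $\Delta_b$, $\Delta_\tau$ and $\epsilon$, the solution is
\begin{equation}
m_{16}^2\approx3.1\,m_D^2,\qquad m_{10}^2\approx7.85\,m_D^2,\qquad
A_0^2\approx\frac{11.9-14.05\rho_t}{\rho_t(1-\rho_t)}\,m_D^2\approx12\,m_D^2 .
\label{approx}
\end{equation}
For $\kappa\to0$ it contains the GUT scale relation $m_u^2=\frac23m_{H_u}^2$ of \cite{DQW}. Left-right mixing shifts the light masses by amounts that stay finite as $D\to\infty$. The stop can therefore be placed just above the lightest neutralino, which gives a compressed spectrum.

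As an illustration, take the D-term $(4.87\TeV)^2$ of \cite{DDG} and $\tan\beta=5$, where $\rho_\tau\approx0.003$. At leading order $Q_1$, $u_1$ and $e_{1,3}$ lie near $10\TeV$ and $Q_3$ near $7\TeV$, while $m_{L_1}^2-m_{L_3}^2\lesssim(0.75\TeV)^2$.

\paragraph{Two-loop corrections}
Heavy scalars lower the light squark masses at two loops \cite{AHM}. This could destroy the solution, because the one-loop gap $m_{d_1}^2-m_{L_1}^2=\frac56\kappa D$ is only $0.169D$. In Appendix~\ref{app:two} we include the two-loop terms to first order, neglecting $y_b$ and $y_\tau$ inside them and assuming $y_t^2\le0.8$ along the flow. On our solution we find
\begin{equation}
m_{d_1}^2-m_{L_1}^2\ge0.1689\,D-0.0383\,m_{16}^2+0.00155\,\Sigma>0.068\,D .
\label{gap}
\end{equation}
The correction is large. Freezing the couplings at $M_\text{GUT}$, as in \cite{DDG}, would give $0.011$ in place of $0.0383$. Nevertheless, \eqref{sbottom} and \eqref{gap} imply $m_{d_3}^2>(0.068-6.73\rho_b)D$. This is positive for $\rho_b\le0.01$, that is for $\tan\beta\lesssim7$. The Appendix also shows that $A_0^2$ and the other heavy masses stay positive, so the solution exists at this order.

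\subsection{Non-Universal Gauginos}

The gaugino masses drop out of the split limit and were arbitrary in section~\ref{sec:both}. Those results therefore hold for any representation of the SUSY breaking field. Gaugino ratios enter only the finite-mass bound \eqref{Dbound}. With $G_1=0.146M_1^2$ and $G_2=0.44M_2^2$, its hypothesis $5G_1\le12G_2$ is met for $|M_1|\le2.6|M_2|$. The SU(5) representations $\mathbf 1$, $\mathbf{24}$, $\mathbf{75}$ and $\mathbf{200}$ give $|M_1/M_2|=1$, $\frac13$, $\frac53$ and $5$ \cite{Martin}. The bound thus applies to the first three. For the $\mathbf{200}$, the gaugino terms in \eqref{sr1} and \eqref{sr2} must be kept.

\section{Conclusions}
\label{sec:conclusions}

Minimal SUSY SO(10) can produce a spectrum that is both compressed and split. Near the boundary conditions \eqref{approx}, the right-handed stop, the left-handed stau and the higgsinos stay at any chosen masses while the D-term grows. The left-handed selectron and smuon follow the stau up to the term \eqref{selectron}, which is the smallest possible. Unlike the light first generation scenario of \cite{DDG}, this spectrum has no tachyonic soft mass at the GUT scale and passes the criteria \eqref{ccb}.

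We have also delimited the alternatives. In range I, the left-handed squarks, the first generation right-handed squarks and the right-handed selectron cannot be light for any $A_0$. For $A_0=0$, section~\ref{sec:first} gives the complete list of light states. The compressed benchmark of \cite{DDG} is excluded by its pseudoscalar mass.

These exclusions are one-loop statements, and we have controlled the two-loop terms only on the new solution. Finite threshold corrections are not included, and \eqref{ccb} tests particular field directions rather than the whole potential. The three light masses also require three tunings of the GUT scale parameters. The next step is to impose the measured Higgs mass, which will relate $m_D^2$ to $\tan\beta$ and so fix the selectron--stau splitting.

\appendix
\section{Renormalization Group Equations}

\subsection{Yukawa Contributions}
\label{app:one}

The one-loop RGEs are \cite{MV}
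\begin{gather}
\frac{dm_i^2}{ds}=4\sum_aC_a(i)g_a^2M_a^2(s)-\frac35Y_ig_1^2S-\sum_kn_{ik}\frac{d\Delta_k}{ds},\qquad
\frac{d\Delta_k}{ds}=y_k^2(\Sigma_k+A_k^2),\notag\\
\frac{dA_k}{ds}=-\sum_lN_{kl}\,y_l^2A_l+\mathcal O(M_a),\qquad
N=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}.
\end{gather}
Here $C_a(i)$ are the quadratic Casimirs, with $C_1=\frac35Y^2$, and the integers $n_{ik}$ can be read off \eqref{third}. The trace $S=\sum_iY_im_i^2$ runs over all field components. The gauge couplings obey $dg_a^2/ds=-b_ag_a^4$ with $b_a=(\frac{33}5,1,-3)$, and $M_a(s)\propto g_a^2$. One finds $S=-4Dg_1^2/g^2$, and integration gives \eqref{first} and \eqref{third}.

The equations are linear in the $A_k$ and in the $m_i^2$, which gives the form \eqref{Delta}. To find $f_k$ and $h_k$ we set $M_a=0$. Then $\Sigma_k=\Sigma-\sum_lN_{kl}\Delta_l$ and $A_k=A_0u_k$, where
\begin{equation}
u_k=1-\sum_lN_{kl}f_l,\qquad\frac{df_k}{ds}=y_k^2u_k,\qquad\frac{dh_k}{ds}=y_k^2\Big(u_k^2-\sum_lN_{kl}h_l\Big).
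\label{fh}
\end{equation}
Define the positive operators
\begin{equation}
(\cP_kx)(s)=\int_0^sds'\,N_ky_k^2(s')\exp\Big(-N_k\int_{s'}^sy_k^2\Big)\,x(s'),\qquad\cP_k1=\rho_k .
\end{equation}
The function $v=\cP_kx$ is the solution of $dv/ds=N_ky_k^2(x-v)$ with $v(0)=0$. The equation for $f_k$ is therefore equivalent to
\begin{equation}
v_k\equiv N_kf_k=\cP_kx_k,\qquad x_k=1-\sum_{l\ne k}N_{kl}f_l .
\end{equation}
As a map on $(f_t,f_b,f_\tau)$ this is a contraction in the supremum norm, with constant at most $\frac34$. If $0\le N_lf_l\le\rho_l$ for all $l$, then $\frac12\le\lambda_k\le x_k\le1$. This closed set is thus mapped into itself and contains the solution. Applying $\cP_k$ to $\lambda_k\le x_k\le1$ proves \eqref{fbound}.

Next let $V_k=\cP_k(x_k^2)-v_k^2$. Differentiating and using $u_k=x_k-v_k$ gives $dV_k/ds=N_ky_k^2(u_k^2-V_k)$. Hence $V_k=\cP_k(u_k^2)$, and
\begin{equation}
N_kh_k=V_k-\cP_k\sum_{l\ne k}N_{kl}h_l .
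\label{hmap}
\end{equation}
This is again a contraction. From $x_k^2\le x_k$ and the Cauchy--Schwarz inequality $v_k^2\le\rho_k\cP_k(x_k^2)$,
\begin{equation}
\lambda_k(1-\rho_k)\,v_k\le V_k\le v_k(1-v_k).
\end{equation}
Consider the set $0\le N_lh_l\le v_l(1-v_l)$, and let $B_k$ be an upper bound for $\sum_{l\ne k}N_{kl}h_l$ on it. Since $\rho_k\le v_k/\lambda_k$, the image of this set under \eqref{hmap} obeys
\begin{equation}
\lambda_k(1-\rho_k)-\frac{B_k}{\lambda_k}\le r_k\le1-N_kf_k .
\label{rbound}
\end{equation}
If the left-hand sides are positive, the set is invariant and \eqref{rbound} holds for the solution.

In range I, the set has $h_t\le\frac1{24}$, $h_b\le0.035$ and $h_\tau\le0.04$. We may take $B_k=(0.035,\,0.082,\,0.105)$, and $\lambda_k\ge(0.95,\,0.8,\,0.85)$. The left-hand sides then exceed $(0.05,\,0.45,\,0.55)$, while $r_t\le1-0.57$. This proves \eqref{numI}. In range II we may take $B_t=\rho_b/6$ and $B_\tau=\rho_b/2$, which gives \eqref{numII}.

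To relate $\rho_k$ to the low-scale couplings, insert the Yukawa RGEs into $\rho_k=\cP_k1$:
\begin{equation}
\rho_k=N_ky_k^2(s)\int_0^sds'\exp\Big[-\int_{s'}^s\Big(2\sum_{i\in k}\sum_aC_a(i)g_a^2-\sum_{l\ne k}N_{kl}y_l^2\Big)\Big].
\end{equation}
At moderate $\tan\beta$ this is roughly $(0.88y_t^2,\,0.96y_b^2,\,1.1y_\tau^2)$. The values of $\tan\beta$ quoted in the text assume $y_t\sin\beta\approx0.85$, $y_b\cos\beta\approx0.014$ and $y_\tau\cos\beta\approx0.010$.

\subsection{Two-Loop Corrections}
\label{app:two}

We work in the split limit with $D=1$. The two-loop terms are evaluated on the solution \eqref{box}, with $y_b=y_\tau=0$ inside them and $y_t^2\le0.8$. Two-loop running of the gauge and Yukawa couplings only changes the values of $\kappa$ and $\rho_k$, which we treat as inputs. A dot denotes $d/ds$.

The two-loop RGEs of \cite{MV} modify the masses in two ways. The hypercharge term $\kappa Y_i$ becomes $\xi Y_i$, and each squared mass acquires a term $\sigma_i$, where
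\begin{align}
\dot\xi&=-\tfrac35g_1^2(S+2\ell S'),\qquad
S'=-\sum_iY_im_i^2\Big(n_{it}y_t^2-2\sum_aC_a(i)g_a^2\Big),\\
\dot\sigma_i&=-4\ell\sum_aC_a(i)g_a^4T_a+\ell\,n_{it}\big[(12-2n_{it})\,y_t^2(\dot\Delta_t+y_t^2A_t^2)-c_i\dot\Delta_t\big].
\label{sigma}
\end{align}
For $i=Q_3,u_3,H_u$ we have $n_{it}=1,2,3$ and $c_i=\frac45g_1^2$, $3g_2^2-\frac15g_1^2$, $\frac{16}3g_3^2+\frac4{15}g_1^2$. The $T_a$ are the traces of the squared masses weighted by their Dynkin indices,
\begin{equation}
T_3=6m_{16}^2-2\Delta_t,\qquad T_2=4m_{16}^2+\Sigma-3\Delta_t,\qquad T_1=\tfrac15(24m_{16}^2+3\Sigma-13\Delta_t).
\end{equation}
We will use $g_1\le g_2\le g\le g_3$, $g^2=0.493$, $g_3^2\le1.155$ and $\Delta_t\le2.04$. We also use $0\le y_t^2A_t^2\le\dot\Delta_t$, which follows from $\Sigma_t>0$.

\paragraph{Hypercharge term}
Let $\Pi=2y_t^2+8g_3^2-6g_2^2+\frac65g_1^2$. The hypercharge trace of \eqref{sigma} gives
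\begin{equation}
S=-4+11\xi-2\ell\int_0^s(\Pi\dot\Delta_t+2y_t^4A_t^2)\,ds' .
\end{equation}
The equation for $\xi/g_1^2$ can now be integrated. Since $\kappa=\frac{12}5g_1^2s$, the result is $\xi=\kappa(1-\frac12\ell\bar w)$, where $\bar w$ is the average over the running interval of
\begin{align}
w={}&3y_t^2(3m_{16}^2+3-\Sigma)-32g_3^2+12g_2^2+\tfrac45g_1^2
+\kappa(s)\big(\tfrac{44}3g_3^2+\tfrac92g_2^2+\tfrac{199}{30}g_1^2-\tfrac{13}3y_t^2\big)\notag\\
&+\int_0^s\big[\Pi(s)-\Pi(s')\big]\dot\Delta_t\,ds'-2\int_0^sy_t^4A_t^2\,ds' .
\end{align}
By \eqref{solution}, the first bracket lies between $-2.3$ and $0$. Moreover,
\begin{equation}
-2\le\Pi(s)-\Pi(s')\le1.6+8(g_3^2-g^2)+6(g^2-g_2^2).
\end{equation}
These give $-51<w<3.3-13.7g^2<0$, and so $\kappa<\xi<\kappa+0.04$.

\paragraph{Squark--slepton gap}
Define
\begin{equation}
k_a=4\ell\int_0^sg_a^4\,ds'=\frac{g^2-g_a^2}{4\pi^2b_a}=(1.055,\,2.002,\,5.582)\times10^{-3}.
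\end{equation}
Integrating \eqref{sigma} gives
\begin{align}
m_{d_1}^2-m_{L_1}^2={}&\tfrac56\xi-\big(8k_3-3k_2-\tfrac25k_1\big)m_{16}^2+\big(\tfrac34k_2+\tfrac1{20}k_1\big)\Sigma\notag\\
&+4\ell\int_0^s\big(\tfrac83g_3^4-\tfrac94g_2^4-\tfrac{13}{60}g_1^4\big)\Delta_t\,ds' .
\end{align}
The integrand is non-negative because $\frac83>\frac94+\frac{13}{60}$. Together with $\xi>\kappa$ and \eqref{box}, this proves \eqref{gap}.

\paragraph{The remaining conditions}
We have $0<T_a\le(24.3,\,27.7,\,19.3)$. Bounding \eqref{sigma} term by term gives
\begin{equation}
\sigma_{Q_3}\in[-0.2,0.21],\qquad\sigma_{u_3}\in[-0.2,0.34],\qquad\sigma_{H_u}\in[-0.3,0.38].
\end{equation}
For the other squarks $\sigma_i\in[-0.2,0]$, and for the sleptons and $H_d$ we find $\sigma_i\in[-0.05,0]$.

To maintain $m_{L_3}^2=m_{u_3}^2=\mu^2=0$, we replace $\kappa$ by $\xi$ in \eqref{solution} and add the shifts
\begin{gather}
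\delta m_{16}^2=-\sigma_L,\qquad\delta\Delta_t=\tfrac12(\sigma_{u_3}-\sigma_L)\in[-0.1,0.2],\notag\\
\delta\Sigma=-2\sigma_L+(1+\epsilon)(3\,\delta\Delta_t-\sigma_{H_u})+\epsilon\,\sigma_{H_d}.
\end{gather}
These lower $m_P^2$ and the squared masses of $Q_{1,3}$, $u_1$ and $e_{1,3}$ by less than $1$. All of them exceed $2$ at one loop, so they stay positive.

It remains to check that $A_0$ is real. The $\sigma_i$ enter $\Sigma_t$, so the last relation in \eqref{solution} becomes
\begin{equation}
h_tA_0^2=\Delta_t-f_t\Sigma-\tfrac16\cP_t(\sigma_{Q_3}+\sigma_{u_3}+\sigma_{H_u}).
\end{equation}
Two-loop running of $A_t$ only rescales $h_t$ by a positive factor. The right-hand side is at least $0.30$ at one loop, and it falls by at most
\begin{equation}
0.7\times0.1+0.114\,(0.1+0.32)+0.114\times0.93+0.005<0.24 ,
\end{equation}
where the last term accounts for $\xi-\kappa$. Hence $A_0^2>0$.

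\end{document}
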